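# A short proof that distance $k$-sectors exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imai, Kawamura, Matoušek, Reem and Tokuyama proved that any two disjoint nonempty closed sets in a proper geodesic space have a distance $k$-sector. We give a one-page, self-contained proof. The unknowns are signed distance functions, each obtained from the sum of its two neighbours. The bisector equations then reduce to the fact that $|a|=|b|$ is equivalent to $a+b=0$ when $a\ne b$. A few more lines extend the theorem to arbitrary length spaces, for sites that are separated on bounded sets. An example in Hilbert space shows that this separation hypothesis cannot be replaced by disjointness.

## 1. Introduction

Let $(M,d)$ be a metric space. For nonempty $A,B\subseteq M$, put
$$d_A(x)=\inf_{a\in A}d(x,a),\qquad \operatorname{bisect}(A,B)=\{x\in M: d_A(x)=d_B(x)\}.$$
Let $k\ge2$. A *$k$-sector* of $P,Q\subseteq M$ is a tuple $(C_1,\dots,C_{k-1})$ of nonempty sets such that
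$$C_i=\operatorname{bisect}(C_{i-1},C_{i+1})\qquad(0<i<k),$$
where $C_0=P$ and $C_k=Q$. The space $M$ is *proper* if its closed balls are compact. It is *geodesic* if any two points are the ends of a *segment*, that is, an isometric image of a compact real interval. Euclidean spaces have both properties.

**Theorem 1** (Imai et al. [5]). *For every $k\ge 2$, any two disjoint nonempty closed sets $P,Q$ in a proper geodesic metric space have a $k$-sector.*

**Previous work.** Asano, Matoušek and Tokuyama [1] introduced $k$-sectors and proved existence and uniqueness for $k=3$ and two points in the plane. Chun, Okada and Tokuyama [2] treated a point and a segment. As reported in [5], Reem [8] showed that properness can be omitted when $k=3$ and the sites are at positive distance from each other. Later work concerns uniqueness in special cases [4, 6] and the computation of the related zone diagrams [9].

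The proof in [5] is the only earlier proof of Theorem 1 that I know. It first constructs a *$k$-gradation*, a system of $2(k-1)$ regions, by applying the Knaster–Tarski theorem [11] in the manner of Reem and Reich [10]. A second, geometric argument converts the equations between these regions into equations between their intersections $C_i$.

**What is new.** We prove Theorem 1 without gradations and without that conversion. We solve directly for the distances to the sets $C_i$, with signs attached. The proof, in Section 2, uses only suprema of real numbers, the intermediate value theorem and the existence of a nearest point. Section 3 compares it with the proof in [5]. Section 4, which is not needed for Theorem 1, proves a stronger theorem without properness, for every $k$.

## 2. Proof of Theorem 1

We write $\{g\le0\}$ for $\{x\in M:g(x)\le0\}$, and so on. Inequalities between functions, or between tuples of functions, are pointwise.

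Let $g\colon M\to\mathbb R$ take a value $\le0$ and a value $\ge0$. Its *signed distance function* is the continuous function
$$g^*=d_{\{g\le0\}}-d_{\{g\ge0\}}.$$
Increasing $g$ shrinks the first set and enlarges the second, so $g\mapsto g^*$ preserves order.

**Lemma.** *If such a $g$ is continuous, then $Z=\{g=0\}$ is nonempty, $|g^*|=d_Z$, and*
$$d_Z(x)+d_Z(y)\le d(x,y)\qquad\text{whenever } g(x)\ge0\ge g(y).\tag{1}$$

*Proof.* By the intermediate value theorem, a segment from $x$ to $y$ meets $Z$. This gives $Z\neq\emptyset$ and (1). If $g(x)\ge0$, then $g^*(x)=d_{\{g\le0\}}(x)$. This is at least $d_Z(x)$ by (1), and at most $d_Z(x)$ since $Z\subseteq\{g\le0\}$. The case $g(x)\le0$ is symmetric. ∎

**Step 1: a fixed point.** A *chain* is a tuple $f=(f_0,\dots,f_k)$ of arbitrary real functions on $M$ with
$$d_P=f_0\ge f_1\ge\dots\ge f_k=-d_Q .$$
For a chain $f$, put
$$Tf=\bigl(d_P,\ (f_0+f_2)^*,\ \dots,\ (f_{k-2}+f_k)^*,\ -d_Q\bigr).$$
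Each sum $f_{i-1}+f_{i+1}$ is $\le0$ on $P$ and $\ge0$ on $Q$, so its signed distance function is defined and lies between $-d_Q$ and $d_P$. The sums are nonincreasing in $i$. Since $*$ preserves order, $Tf$ is a chain and $T$ preserves order.

Let $f$ be the pointwise supremum of all chains $h$ with $h\le Th$. (The least chain, $(d_P,-d_Q,\dots,-d_Q)$, is one of them.) Then $f$ is a chain. Every such $h$ satisfies $h\le Th\le Tf$, so $f\le Tf$. Hence $Tf\le T(Tf)$, and so $Tf\le f$ by the definition of $f$. Thus
$$f_i=(f_{i-1}+f_{i+1})^*\qquad(0<i<k).\tag{2}$$

**Step 2: its zero sets.** Put $C_i=\{f_i=0\}$, so that $C_0=P$ and $C_k=Q$. By (2) all the $f_i$ are continuous, so the Lemma gives
$$C_i=\{f_{i-1}+f_{i+1}=0\}\ne\emptyset\quad(0<i<k),\qquad |f_i|=d_{C_i}\quad(0\le i\le k).\tag{3}$$
Therefore, for $0<i<k$,
$$\operatorname{bisect}(C_{i-1},C_{i+1})=\{|f_{i-1}|=|f_{i+1}|\}=C_i\cup\{f_{i-1}=f_{i+1}\}.\tag{4}$$
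It remains to show that $f_0>f_1>\dots>f_k$ everywhere, for then the last set is empty.

**Step 3: the chain is strict.** Suppose that $f_j(x)=f_{j+1}(x)=r$. By the symmetry $P\leftrightarrow Q$, $f_i\leftrightarrow -f_{k-i}$, we may assume $r\ge0$. By properness, the closed set $C_j$ contains a point $y$ with $d(x,y)=d_{C_j}(x)=r$. Since $f_{j+1}(y)\le f_j(y)=0$, inequality (1) for $g=f_{j+1}$ gives
$$r+|f_{j+1}(y)|\le d(x,y).\tag{5}$$
So $f_j(y)=f_{j+1}(y)=0$. By (3), if $0<i<k$ and $f_i(y)=0$, then $f_{i-1}(y)=-f_{i+1}(y)$. Hence two consecutive zeros force the whole sequence $f_0(y),\dots,f_k(y)$ to vanish. This puts $y$ in $P\cap Q$, a contradiction. ∎

## 3. Comparison with the earlier proof

We use the numbering of the arXiv version of [5], and count only what is needed there for Theorem 1. That proof introduces the dominance regions $\operatorname{dom}(X,Y)=\{d_X\le d_Y\}$ and a lattice of tuples of pairs of sets $(R_i,S_i)$. Its fixed point (Proposition 1) yields sets
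$$C_i=R_i\cap S_i=\operatorname{bisect}(R_{i-1},S_{i+1}).$$
These are bisectors of the wrong sets, and the distances to $R_{i-1}$ and to $C_{i-1}$ are in general different functions. Most of the remaining work corrects for this:

- The regions are shown to be nested, with $R_i\cap S_j=\emptyset$ for all $i<j$ (Lemma 4(ii)).
- A replacement lemma shows that a dominance region can be exchanged for the corresponding bisector when it competes with a disjoint closed set (Lemma 3). This needs one distance relation inside the region, another outside it, and a case analysis for each of two dominance identities.
- The replacement is carried out in each argument of the bisector (one direction of Proposition 2).

In Section 2 there is one unknown for each $C_i$, and its absolute value is the distance to $C_i$ on all of $M$. So no replacement lemma is needed. The bisector is computed in the single line (4), and the only thing left to check is that the inequalities in the chain are strict.

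Several ideas are inherited. The use of a monotone fixed point comes from [10, 5], and the supremum argument in Step 1 is the usual proof of the Knaster–Tarski theorem. Following a segment until it crosses a bisector, and propagating a coincidence along the indices, both have counterparts in [5]. Averaging signed distance functions is a known way to interpolate between sets (see [7]). Alternating an averaging step with the operation $g\mapsto g^*$ is familiar from numerical schemes for curvature flow [3]. The contribution here is the system (2) and the resulting proof.

## 4. Beyond proper spaces

A metric space is a *length space* if any two points $x,y$ are joined by paths of length arbitrarily close to $d(x,y)$. This includes all geodesic spaces, and hence all normed spaces.

**Theorem 2.** *Let $P,Q$ be nonempty closed sets in a length space. Suppose that $d_P+d_Q$ has a positive infimum on every ball. Then $P$ and $Q$ have a $k$-sector for every $k\ge2$.*

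By compactness, the hypothesis holds in the setting of Theorem 1. It also holds whenever $P$ and $Q$ are at positive distance from each other. So Theorem 2 extends Reem's result from $k=3$ to all $k$.

*Proof.* The Lemma remains true: every path from $x$ to $y$ meets $Z$, and so has length at least $d_Z(x)+d_Z(y)$. Steps 1 and 2 are unchanged.

In Step 3, choose $y_n\in C_j$ with $d(x,y_n)\to r$. Inequality (5) holds for each $y_n$, so $f_j(y_n)=0$ and $f_{j+1}(y_n)\to0$. For $0<i<k$, the function $|f_{i-1}|-|f_{i+1}|$ is $2$-Lipschitz and vanishes on $C_i$, by (3). Hence
$$\bigl|\,|f_{i-1}|-|f_{i+1}|\,\bigr|\le 2d_{C_i}=2|f_i|.$$
(A similar estimate appears in the proof of [5, Lemma 7].) Induction in both directions from $j,j+1$ gives $f_i(y_n)\to0$ for all $i$. In particular $d_P(y_n)+d_Q(y_n)\to0$. Since $(y_n)$ is bounded, this contradicts the hypothesis. ∎

Disjointness alone is not enough, even in Hilbert space.

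**Proposition 3.** *In $\ell^2$ with its standard basis $(e_n)$, let $P$ be the closed unit ball and let $Q=\{(1+1/n)e_n:n\ge1\}$. These disjoint closed sets have no $3$-sector.*

*Proof.* The set $Q$ is closed because its points are at mutual distance greater than $1$. Suppose that $(C_1,C_2)$ is a $3$-sector. Both sets are closed, being bisectors. A point of $C_1\cap C_2$ would lie in $P\cap Q$, and a point of $P\cap C_1$ would lie in $C_1\cap C_2$. So both intersections are empty, and $d_{C_1}(0)\ge1=d_Q(0)$.

Choose a segment from $0$ to a point of $C_1$, and let $c$ be its first point in $C_1$. The function $d_{C_1}-d_Q$ is $\ge0$ at $0$ and $\le0$ at $c$, so $[0,c]$ contains a point $c'\in C_2$. The function $d_{C_2}-d_P$ is $\ge0$ at $0$ and $\le0$ at $c'$, so $[0,c']$ meets $C_1$. By the choice of $c$, we get $c'=c\in C_1\cap C_2$, a contradiction. ∎

## References

[1] T. Asano, J. Matoušek, T. Tokuyama. The distance trisector curve. *Adv. Math.* 212 (2007), 338–360.

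[2] J. Chun, Y. Okada, T. Tokuyama. Distance trisector of segments and zone diagram of segments in a plane. *Proc. ISVD 2007*, 66–73.

[3] S. Esedoğlu, S. Ruuth, R. Tsai. Diffusion generated motion using signed distance functions. *J. Comput. Phys.* 229 (2010), 1017–1042.

[4] R. Fraser, M. He, A. Kawamura, A. López-Ortiz, J. I. Munro, P. K. Nicholson. The distance 4-sector of two points is unique. *Algorithms and Computation (ISAAC 2013)*, Springer.

[5] K. Imai, A. Kawamura, J. Matoušek, D. Reem, T. Tokuyama. Distance $k$-sectors exist. *Comput. Geom.* 43 (2010), 713–720; arXiv:0912.4164.

[6] A. Kawamura, J. Matoušek, T. Tokuyama. Zone diagrams in Euclidean spaces and in other normed spaces. *Math. Ann.* 354 (2012), 1201–1221.

[7] S. Kels, N. Dyn. Subdivision schemes of sets and the approximation of set-valued functions in the symmetric difference metric. arXiv:1111.6844.

[8] D. Reem. *Voronoi and zone diagrams.* Ph.D. thesis, Technion.

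[9] D. Reem. On the computation of zone and double zone diagrams. arXiv:1208.3124.

[10] D. Reem, S. Reich. Zone and double zone diagrams in abstract spaces. *Colloq. Math.* 115 (2009), 129–145.

[11] A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific J. Math.* 5 (1955), 285–309.
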